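\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
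\DeclareMathOperator{\Ind}{Ind}
\newcommand{\WInd}{\widetilde{\Ind}}

\begin{document}
\title{Existence of induced coactions along a homomorphism of locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when induced coactions on C*-algebras exist along a homomorphism $\phi:H\to G$ of locally compact quantum groups. For regular $H$ and arbitrary $G$, every continuous $H$-coaction can be induced if and only if $\phi$ is proper and satisfies a relative form of regularity. The latter condition is automatic for regular $G$, so the properness assumed in Kitamura's existence theorem is also necessary. The condition also holds for many non-regular $G$, but not always: we find a closed subgroup $\R$ of a semi-regular quantum group $G$ for which the homogeneous space $C^r_0(G/\R)$ does not exist. As an application of an explicit formula for induced coactions, we remove the extra hypothesis from Kitamura's base change theorem.
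\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Induction from a closed subgroup was brought into the theory of C*-algebras by Rieffel~\cite{Rie}. Vaes~\cite{Vaes} constructed the homogeneous space $C^r_0(G/H)$ and induced coactions for closed quantum subgroups, under regularity assumptions. Kitamura~\cite{Kit} turned the characterization of these algebras into a definition of $\Ind_\phi B$ for an arbitrary homomorphism $\phi:H\to G$. He proved that $\Ind_\phi B$ exists for every $H$-C*-algebra $B$ if $\phi$ is proper and $G,H$ are regular \cite[Theorem~4.3]{Kit}, or if $H$ is compact \cite[Theorem~4.7]{Kit}.

Less is known without regularity. Homogeneous spaces have been constructed for particular non-regular quantum groups and for compact subgroups~\cite{Sol}, for open subgroups~\cite{KaKS}, and for the canonical subgroup of a bicrossed product~\cite{KS}. Kasprzak~\cite{Kas} pointed out that no general construction was available, and expected some non-regular quotients to fall outside his framework. Roy--Woronowicz~\cite{RW} extended the Landstad theorem, on which the construction of Vaes rests, to all quantum groups. However, their theorem produces only weak actions, which need not be coactions.

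In this paper, we find necessary and sufficient conditions for existence. For a proper homomorphism of arbitrary locally compact quantum groups, we write down the only possible candidate for $\Ind_\phi B$ and decide when it is an induced coaction (Theorem~\ref{thm:criterion}). This leads to a notion of regularity for $\phi$ rather than for the quantum groups. Our main result is that \emph{for regular $H$ and arbitrary $G$, all $H$-C*-algebras can be induced along $\phi$ if and only if $\phi$ is proper and regular} (Theorem~\ref{thm:main}). The ``if'' part needs no assumption on $H$. It contains the existence statements of both theorems of Kitamura, and it also covers every regular retract $H$ of an arbitrary $G$. To show that properness is necessary, we use free Poisson operators to build a single $H$-C*-algebra that cannot be induced along any non-proper homomorphism.

For certain commutative squares of quantum groups, \cite[Theorem~5.3]{Kit} gives a base change formula for all coefficient algebras, provided that it holds for $\C$. This proviso was verified there in several cases. We show that it always holds (Theorem~\ref{thm:basechange}).

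One would like every proper homomorphism to admit induced coactions, with no regularity at all. This is false even for $B=\C$, a semi-regular $G$ and a closed subgroup $H=\R$ (Theorem~\ref{thm:example}). One case is not settled here: for non-regular $H$, we do not know whether the existence of all induced coactions forces $\phi$ to be proper.

The paper is organized as follows. Section~\ref{sec:pre} fixes notation and collects some elementary lemmas. Section~\ref{sec:proper} treats proper homomorphisms, and Section~\ref{sec:nec} proves that properness is necessary. Base change is the subject of Section~\ref{sec:bc}, and the counterexample is given in Section~\ref{sec:eg}.

\section{Preliminaries}\label{sec:pre}

We use the conventions of \cite[Section~2]{Kit}; see \cite{KV,MRW} for the general theory. Throughout, $\phi:H\to G$ is a homomorphism of locally compact quantum groups, $\HC=L^2(G)$ and $\LC=L^2(H)$. The closed linear span of $X$ is denoted by $[X]$. A vector $\xi$ placed in leg $i$ is regarded as an operator $\xi_i$ creating that leg, so that $\eta_1^*X\xi_1$ is a slice of $X$. For a space $\Y$ of operators, $\HC\otimes\Y$ is the closed span of the operators $\xi\otimes Y$. Strict continuity always refers to bounded nets.

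\subsection{Multiplicative unitaries}

Let $W^\phi\in\M(C^r_0(H)\otimes C^r_0(\hat G))$ be the bicharacter of $\phi$. Put $U_G=\hat J^GJ^G$, whose square is a scalar, and
\[
V^\phi=\Ad(U_G\otimes1)(W^\phi_{21}),\qquad \hat V^\phi=\Ad(U_H\otimes1)(W^{\phi*}).
\]
For $\phi=\id_G$ we write $W^G,V^G,\hat V^G$, or simply $W,V,\hat V$. The comultiplication of $G$ is $\Delta=\Ad W^*(-)_2=\Ad V(-)_1$. The map $\Delta_\phi=\Ad V^\phi(-)_1$ is a continuous right $H$-coaction on $C^r_0(G)$, and $(\Delta\otimes\id)\Delta_\phi=(\id\otimes\Delta_\phi)\Delta$. For a homomorphism $\psi:G\to F$ we have
\begin{gather}
(\Delta_\phi\otimes\id)W=W_{13}W^\phi_{23},\qquad (\id\otimes\Delta_\phi)V^\psi=V^\psi_{12}V^{\psi\phi}_{13},\label{eq:bichar}\\
V^\phi_{12}\hat V^\psi_{13}=\hat V^\psi_{13}V^\phi_{12}W^{\psi\phi}_{23}.\label{eq:VV}
\end{gather}
The last identity is $W^\psi_{23}W^\phi_{12}=W^\phi_{12}W^{\psi\phi}_{13}W^\psi_{23}$ with the middle leg conjugated by $U_G$. We also use that, up to a scalar,
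\begin{equation}\label{eq:flip}
\hat V_{21}=WV\Sigma(U_G\otimes1);
\end{equation}
see \cite[(2.2)]{BSV} and the proof of \cite[Theorem~5.3]{Kit}. A unitary corepresentation $X$ of $H$ satisfies Fell's absorption principle
\begin{equation}\label{eq:fell}
W^H_{12}X_{13}=X_{23}W^H_{12}X_{23}^*.
\end{equation}
Thus the left hand side is equivalent to a multiple of $W^H$, or equivalently of $V^H_{21}$.

Put $S=U_GC^r_0(G)U_G^*$. The slices $(\id\otimes\omega)\hat V$ span $S$, we have $\hat V\in\M(S\otimes\K(\HC))$, and $S\cup C^r_0(\hat G)$ has trivial commutant. Let $\CC=[\HC_1^*V\HC_2]\subset\B(\HC)$. Then $G$ is regular if and only if $\CC=\K(\HC)$. By \eqref{eq:flip},
\begin{equation}\label{eq:C}
\CC=[\HC_1^*W^*\hat V_{21}\HC_1].
\end{equation}
Hence $[C^r_0(\hat G)\,\CC\, S]=[C^r_0(\hat G)S]$, and this space is $\K(\HC)$ when $G$ is regular.

\subsection{Coactions and tight operators}

A \emph{$G$-C*-algebra} is a C*-algebra $C$ with an injective left coaction $\alpha$ such that $[\alpha(C)(C^r_0(G)\otimes1)]=C^r_0(G)\otimes C$. We call an operator $Y$ with values in $\HC\otimes\mathcal V$ \emph{tight} if $\|Y-(p\otimes1)Y\|\to0$ as $p$ increases through the finite rank projections on $\HC$. The tight operators form a closed subspace that is stable under multiplication on the right.

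\begin{lem}\label{lem:tight}
\begin{enumerate}
\item Let $\Y$ be a closed space of operators into $\HC\otimes\mathcal V$ with $[S_1\Y]=\Y=[C^r_0(\hat G)_1\Y]$. Then $[\CC_1\Y]=\Y$. If all elements of $\Y$ are tight, then $\Y=\HC\otimes[\HC_1^*\Y]$.
\item Let $\alpha$ be a left $G$-coaction on a von Neumann algebra $N$. A C*-subalgebra $C\subset N$ with $[\alpha(C)\HC_1]=\HC\otimes C$ is a $G$-C*-algebra.
\item If $G$ is regular and $\Y=\Y^*\subset N$ satisfies $[\HC_1^*\alpha(\Y)\HC_1]=\Y$, then $\Y$ generates a $G$-C*-algebra.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both $W^*$ and $\hat V_{21}$ map $\HC\otimes\Y$ onto itself, so \eqref{eq:C} gives the first claim. By Kaplansky's theorem, each compact operator on $\HC$ is a bounded strong limit of elements of the $*$-algebra generated by $S$ and $C^r_0(\hat G)$. Such a net converges in norm after it is applied to a tight operator. So $\Y=[\K(\HC)_1\Y]$, which is the second claim.

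(2) Since $C=[\HC_1^*\alpha(C)\HC_1]$ and $V\in\M(\K(\HC)\otimes C^r_0(G))$, we get
\[
[\alpha(C)C^r_0(G)_1]=[\HC_1^*V_{12}\alpha(C)_{13}V_{12}^*\HC_1C^r_0(G)_2]=[\HC_1^*V_{12}\alpha(C)_{13}\HC_1C^r_0(G)_2]=C^r_0(G)\otimes C.
\]

(3) This is the argument of \cite[Proposition~5.8]{BSV}. We have
\[
[\alpha(\Y)\HC_1]=[\HC_1^*V_{12}\alpha(\Y)_{13}V_{12}^*\HC_1\HC_2]=[\CC_1\alpha(\Y)\HC_1]=\HC\otimes\Y.
\]
This equality passes to products of copies of $\Y$, so (2) applies.
\end{proof}

\subsection{Induced coactions and properness}

For an $H$-C*-algebra $(B,\beta)$, let $\WInd_\phi B$ consist of those $x\in\M(\K(\HC)\otimes B)$ which commute with $L^\infty(G)'\otimes1$ and satisfy
\begin{equation}\label{eq:equivariant}
V^\phi_{12}x_{13}V^{\phi*}_{12}=(\id\otimes\beta)(x).
\end{equation}
We abbreviate $V_{12}x_{13}V_{12}^*$ to $\Delta(x)$. Following \cite[Definition~3.2]{Kit}, a C*-algebra $C\subset\WInd_\phi B$ is the \emph{induced coaction} $\Ind_\phi B$ if the following conditions hold.
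\begin{enumerate}
\item[(i)] $C$ is non-degenerate in $\M(\K(\HC)\otimes B)$.
\item[(ii)] $\Delta$ restricts to a left $G$-coaction on $C$ with $[\HC_1^*\Delta(C)\HC_1]=C$.
\item[(iii)] $\Delta$ maps $\WInd_\phi B$ into $\M(\K(\HC)\otimes C)$, and this map is strictly continuous.
\end{enumerate}
There is at most one such $C$ \cite[Remark~3.3]{Kit}. By (iii), the slices $\eta_1^*\Delta(x)\xi_1$ for $x\in\WInd_\phi B$ are multipliers of $C$. For every $\phi$ we have $\Ind_\phi C^r_0(H)=\Delta_\phi(C^r_0(G))$ \cite[Example~3.5]{Kit}.

The homomorphism $\phi$ is \emph{proper} if its dual induces a normal unital $*$-homomorphism $L^\infty(\hat H)\to L^\infty(\hat G)$ \cite[Definition~4.1]{Kit}. As in \cite{Vaes}, we consider the space of intertwiners
\[
\I=\{v\in\B(\LC,\HC)\mid V^\phi v_1=v_1V^H\}.
\]
It is a left $L^\infty(\hat G)$-module with $\I\I^*\I\subset\I$. Compare the next lemma with \cite[Section~3]{KKS}.

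\begin{lem}\label{lem:proper}
For $v\in\I$, the slices of $\hat v:=\hat Vv_1\hat V^{\phi*}$ in the second leg belong to $\I$. Moreover, $\phi$ is proper if and only if $\I\neq0$, and in this case $[\I\LC]=\HC$.
\end{lem}

\begin{proof}
Applying \eqref{eq:VV} twice, we get
\[
V^\phi_{12}\hat v_{13}=\hat V_{13}v_1V^H_{12}W^\phi_{23}\hat V^{\phi*}_{13}=\hat v_{13}V^H_{12},
\]
which is the first claim. As $\hat Vv_1=\hat v\hat V^\phi$, the subspace $[\I\LC]$ is invariant under $S$. It is also invariant under $C^r_0(\hat G)$, so it is $0$ or $\HC$. It is $\HC$ exactly when $V^\phi$ is contained in a multiple of $V^H$, and this is properness.
\end{proof}

\section{Induced coactions along a proper homomorphism}\label{sec:proper}

In this section $\phi$ is proper and $(B,\beta)$ is an $H$-C*-algebra, represented faithfully and non-degenerately on a Hilbert space. No regularity is assumed unless stated. Leg 1 carries $\LC$ or $\HC$, leg 2 carries $L^\infty(G)$, and leg 3 carries $B$. We apply $\Delta$ to leg 2 and call the new left factor leg 0. When the range of an operator has no leg 1, leg 0 takes its place.

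\subsection{The construction}

Define a non-degenerate representation of $C^r_0(G)$ on $\LC\otimes\HC$ by $\pi(a)=\Ad(U_H\otimes1)(\Delta_\phi(a)_{21})$. By \eqref{eq:bichar}, with an auxiliary leg 4,
\[
Z:=(\pi\otimes\id)(W)=W_{24}\hat V^{\phi*}_{14}.
\]
Recall that $H\ltimes_rB=[C^r_0(\hat H)_1\beta(B)]$, and put
\[
Q=[\pi(C^r_0(G))C^r_0(\hat H)_1],\qquad Q_B=[Q_{12}\beta(B)_{13}]=[\pi(C^r_0(G))_{12}(H\ltimes_rB)_{13}].
\]
Let $P_B$ be the C*-algebra of all $z\in\M(\K(\LC)\otimes B)$ with $V^H_{12}z_{13}V^{H*}_{12}=(\id\otimes\beta)(z)$. It contains $H\ltimes_rB$. The next lemma is the only place where normality is used analytically. Strictness arguments of this kind go back to \cite{Vaes}.

\begin{lem}\label{lem:key}
For $q\in Q_B$, the map $z\mapsto z_{13}q$ sends $P_B$ into $Q_B$ and is continuous from the strict topology to the norm. Moreover, $Q_B$ is a non-degenerate C*-subalgebra of $\M(\K(\LC\otimes\HC)\otimes B)$.
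\end{lem}

\begin{proof}
For $z\in P_B$, the identity \eqref{eq:flip} for $H$ gives
\[
\hat V^H_{21}z_{23}\hat V^{H*}_{21}=W^H_{12}(\id\otimes\beta)(z)W^{H*}_{12}.
\]
Both $\beta(B)$ and $C^r_0(\hat H)_1$ are non-degenerate in $\M(H\ltimes_rB)$. So the right hand side lies in $\M(\K(\LC)\otimes(H\ltimes_rB))$ and is strictly continuous in $z$. By properness, $\hat V^\phi$ is the image of $\hat V^H$ under a normal representation of $L^\infty(\hat H)$. Any such representation is contained in a multiple of $\LC$. Therefore
\[
\hat z:=\hat V^\phi_{14}z_{13}\hat V^{\phi*}_{14}\in\M((H\ltimes_rB)\otimes\K(\HC)),
\]
and $\hat z$ is strictly continuous in $z$. Since $z_{13}$ commutes with $W_{24}$, we have $z_{13}Z=Z\hat z$. Hence for $d\in H\ltimes_rB$,
\[
z_{13}(\eta_4^*Z\xi_4)d_{13}=\eta_4^*Z\hat z(d\otimes\xi)\in Q_B,
\]
and this is norm continuous in $z$. The elements $(\eta_4^*Z\xi_4)d_{13}$ span $Q_B$, so the first claim follows.

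Applying it to an approximate unit of $H\ltimes_rB$, we obtain
\[
Q_B=[(H\ltimes_rB)_{13}\pi(C^r_0(G))_{12}(H\ltimes_rB)_{13}].
\]
So $Q_B$ is self-adjoint and closed under products. It is non-degenerate because both of its factors are.
\end{proof}

Now we define
\[
\X_0=[\I_1^*V^*\HC_1],\qquad \X=[Q\X_0],\qquad \E=[V\I_1Q].
\]
Thus $\X_0,\X\subset\B(\HC,\LC\otimes\HC)$, $\E\subset\B(\LC\otimes\HC,\HC\otimes\HC)$, and $\X^*=[\HC_1^*\E]$. Finally, put
\begin{equation}\label{eq:CB}
C_B=[\X_{12}^*\beta(B)_{13}\X_{12}],\qquad \F_B=[\E_{12}\beta(B)_{13}\X_{12}].
\end{equation}
Then $C_B=C_B^*=[\HC_1^*\F_B]$. By Lemma~\ref{lem:key}, we also have $\F_B=[V_{12}\I_1Q_B(\X_0)_{12}]$. For locally compact groups, $C_B$ is spanned by the averages $g\mapsto\int_Hf(gh)\beta_h(b)\,dh$ with $f\in C_c(G)$ and $b\in B$.

\begin{lem}\label{lem:modules}
\begin{enumerate}
\item $C_B\subset\WInd_\phi B$ and $[C_B(\HC\otimes B)]=\HC\otimes B$.
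\item If $x\in\M(\K(\HC)\otimes B)$ satisfies \eqref{eq:equivariant}, then $V_{12}x_{13}V_{12}^*$ preserves $[V_{12}\I_1Q_B]$ and $\F_B$. Its action on each element is continuous in $x$ from the strict topology to the norm.
\item $[S_1\E]=\E=[C^r_0(\hat G)_1\E]$.
\item $[\Delta(\X_0)\HC_0]=\HC\otimes\X_0$, $[\Delta(Q)\HC_0]=\HC\otimes Q$, $[\Delta(\X^*)\HC_0]=\E$ and $[\Delta(C_B)\HC_0]=\F_B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $q\in Q$ we have $(\id\otimes\Delta_\phi)(q)=V^{H*}_{13}q_{12}V^H_{13}$. Indeed, on $\pi(C^r_0(G))$ this is the coaction identity for $\Delta_\phi$, and $C^r_0(\hat H)_1$ commutes with $V^H$. Together with \eqref{eq:bichar}, this gives
\begin{equation}\label{eq:column}
(\id\otimes\Delta_\phi)(X)=V^{H*}_{13}X_{12}\qquad(X\in\X_0\cup\X).
\end{equation}
Since $\beta(B)\subset P_B$, it follows that $C_B\subset\WInd_\phi B$.

Next, $[\X_0\HC]=[\I^*\HC]\otimes\HC$. As $Q_B$ is non-degenerate, the space $[Q_B(\X_0)_{12}(\HC\otimes B)]$ contains $[\I^*\HC]\otimes\HC\otimes B$. Applying $\X_0^*$ and using $[\I\I^*\HC]=\HC$, we get $[C_B(\HC\otimes B)]=\HC\otimes B$.

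(2) For $v,w\in\I$ we have $w_1^*xv_1\in P_B$. For $q\in Q_B$, the estimate
\[
\|x_{13}v_1q\|^2\leq\|q\|\,\|(v_1^*x^*xv_1)_{13}q\|
\]
and Lemma~\ref{lem:key} give the continuity. Let $(w_i)$ be an approximate unit of the C*-algebra $[\I\I^*]$, which acts non-degenerately on $\HC$. Then $(w_i)_1x\to x$ strictly, and these elements satisfy \eqref{eq:equivariant}. So $x_{13}v_1q$ is the norm limit of the elements $(w_i)_1x_{13}v_1q\in[\I_1(P_B)_{13}q]\subset[\I_1Q_B]$.

(3) The algebra $C^r_0(\hat G)_1$ commutes with $V$ and $V^\phi$. Hence the second equality follows from (2) with $B=\C$. For the first one, \eqref{eq:VV} gives
\[
\hat V_{14}V_{12}v_1q\,\xi_4=V_{12}\hat v_{14}Z^*q\,\xi_4 \qquad(v\in\I,\ q\in Q,\ \xi\in\HC).
\]
The unitary $Z^*$ preserves $Q\otimes\HC$. Take an orthonormal basis $(\epsilon_j)$ of $\HC$ and put $v_j=(\epsilon_j)_2^*\hat v\xi_2$, which lies in $\I$ by Lemma~\ref{lem:proper}. The series $\sum_j v_j^*v_j$ converges strongly in $P_\C$. By Lemma~\ref{lem:key}, the series $\hat v_{14}q\,\xi_4=\sum_j(v_j)_1q\otimes\epsilon_j$ therefore converges in norm. Thus $\hat V_{14}(\E\otimes\HC)\subset\E\otimes\HC$. Slicing gives $S_1\E\subset\E$. Slicing the equivalent inclusion $\E\otimes\HC\subset\hat V_{14}^*(\E\otimes\HC)$ gives $\E\subset[S_1\E]$.

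(4) The first equality follows from $\Delta(v_1^*V_{12}^*\xi_1)\eta_0=v_1^*V_{12}^*V_{10}^*\xi_1\eta_0$. The second follows from $\Delta\pi=(\id\otimes\pi)\Delta$ and $[\Delta(C^r_0(G))\HC_1]=\HC\otimes C^r_0(G)$. By (3) and Lemma~\ref{lem:tight}(1), we then have
\[
[\Delta(\X^*)\HC_0]=[\Delta(\X_0^*)(\HC\otimes Q)]=[\HC_1^*V_{10}\HC_0V_{12}\I_1Q]=[\CC_1\E]=\E.
\]
The first two equalities give $[\Delta(\X)\HC_0]=\HC\otimes\X$, and the last one follows.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $\phi:H\to G$ be a proper homomorphism of arbitrary locally compact quantum groups, and let $B$ be an $H$-C*-algebra. Then $\Ind_\phi B$ exists if and only if every element of $\F_B$ is tight. In this case $\Ind_\phi B=C_B$, and it is a $G$-C*-algebra.
\end{thm}

\begin{proof}
Suppose that all elements of $\F_B$ are tight. By Lemma~\ref{lem:modules}(3) and Lemma~\ref{lem:tight}(1), we have $\F_B=\HC\otimes C_B$. Hence Lemma~\ref{lem:modules}(2) shows that $\Delta(x)$ preserves $\HC\otimes C_B$ for $x\in\WInd_\phi B$, with the continuity required in (iii). Since $C_B=[\HC_0^*\Delta(C_B)\HC_0]$, we get
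\[
C_BC_B\subset[\HC_0^*\Delta(C_B)(\HC\otimes C_B)]\subset C_B.
\]
So $C_B$ is a C*-algebra satisfying (iii). Condition (i) is Lemma~\ref{lem:modules}(1). Finally, $[\Delta(C_B)\HC_0]=\HC\otimes C_B$, so $C_B$ is a $G$-C*-algebra by Lemma~\ref{lem:tight}(2). In particular (ii) holds.

Conversely, suppose that $C=\Ind_\phi B$ exists, and let $(c_i)$ be an approximate unit of $C$. For $c\in C$ and $\xi\in\HC$, the operator $Y=\Delta(c)\xi_0$ satisfies $Y^*Y\in C$ by (ii). Hence $Yc_i\to Y$ in norm. As $Yc_i\in\HC\otimes C$ by (iii), $Y$ is tight.

Now let $d\in C_B$. We have $d\in\M(C)$ by (iii), because $C_B=[\HC_0^*\Delta(C_B)\HC_0]$. So each $\Delta(c_id)\xi_0$ is tight. By (i), $c_i\to1$ strictly in $\M(\K(\HC)\otimes B)$. Since $\Delta(d)\xi_0\in\F_B$, Lemma~\ref{lem:modules}(2) gives $\Delta(c_id)\xi_0\to\Delta(d)\xi_0$ in norm. Thus $\Delta(d)\xi_0$ is tight, and these elements span $\F_B$. The equality $C=C_B$ follows from the first part and uniqueness.
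\end{proof}

Two consequences of the formula \eqref{eq:CB} will be useful. First, if $e\in\M(B)$ is an invariant projection, then $C_{eBe}=(1\otimes e)C_B(1\otimes e)$. Second, let $j:B'\to\M(B)$ be a non-degenerate equivariant $*$-homomorphism, and let $D\subset\M(B)$ be a set of invariant elements. Then
\begin{equation}\label{eq:linear}
B=[j(B')D]\quad\Longrightarrow\quad C_B=[(\id\otimes j)(C_{B'})(1\otimes D)].
\end{equation}

\begin{cor}\label{cor:dual}
If $B=[j(C^r_0(H))D]$ with $j$ and $D$ as above, then $\Ind_\phi B$ exists and equals $[(\id\otimes j)\Delta_\phi(C^r_0(G))(1\otimes D)]$. In particular, every dual coaction can be induced along every proper homomorphism.
\end{cor}

\begin{proof}
Theorem~\ref{thm:criterion} gives $C_{C^r_0(H)}=\Ind_\phi C^r_0(H)=\Delta_\phi(C^r_0(G))$. So $C_B$ has the stated form by \eqref{eq:linear}. Since $\Delta(a)\xi_1\in\HC\otimes C^r_0(G)$ for $a\in C^r_0(G)$, all elements of $\F_B=[\Delta(C_B)\HC_0]$ are tight.
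\end{proof}

\subsection{Regular homomorphisms}

\begin{defn}
A proper homomorphism $\phi$ is \emph{regular} if every element of $\E=[V\I_1Q]$ is tight.
\end{defn}

When $H$ is regular, we have a distinguished $H$-C*-algebra
\[
B_0=\K(\C\oplus\LC),\qquad \beta_0=\Ad(1\oplus V^{H*}_{21})(-)_2.
\]
Its coaction is continuous by Lemma~\ref{lem:tight}(3), applied to the off-diagonal part. Let $e$ be the projection onto $\C$, and put $e^\perp=1-e$. The corner $\K(\LC)$ equals $[j(C^r_0(H))C^r_0(\hat H)]$, where $j=\Ad U_H$ is equivariant and $C^r_0(\hat H)$ consists of invariant elements. After flipping their two legs, we regard $Q$, $\X_0$ and $\X$ as spaces of operators on $\HC\otimes(\C\oplus\LC)$. Then \eqref{eq:column} says that $\X_0$ and $\X$ lie in $e^\perp(\WInd_\phi B_0)e$.

\begin{lem}\label{lem:linking}
Let $H$ be regular. Then $\Ind_\phi\K(\LC)=Q$. If $\Ind_\phi B_0$ exists, then $\X\subset e^\perp(\Ind_\phi B_0)e$.
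\end{lem}

\begin{proof}
The first claim is a case of Corollary~\ref{cor:dual}. If $\Ind_\phi B_0$ exists, it equals $C_{B_0}$, so it contains $Q$ as a corner. By (iii), $\X_0=[\HC_0^*\Delta(\X_0)\HC_0]$ consists of multipliers of $\Ind_\phi B_0$. Hence $\X=[Q\X_0]\subset\Ind_\phi B_0$.
\end{proof}

\begin{thm}\label{thm:regular}
If $\phi$ is proper and regular, then $\Ind_\phi B$ exists for every $H$-C*-algebra $B$. Conversely, if $H$ is regular, $\phi$ is proper and $\Ind_\phi B_0$ exists, then $\phi$ is regular.
\end{thm}

\begin{proof}
The first claim follows from \eqref{eq:CB} and Theorem~\ref{thm:criterion}. For the second, Lemma~\ref{lem:linking} and Theorem~\ref{thm:criterion} show that $\Delta(X^*)\xi_0$ is tight for all $X\in\X$ and $\xi\in\HC$. These elements span $\E$ by Lemma~\ref{lem:modules}(4).
\end{proof}

\begin{prop}\label{prop:cases}
A homomorphism $\phi:H\to G$ is proper and regular in each of the following cases.
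\begin{enumerate}
\item $G$ is regular and $\phi$ is proper.
\item $H$ is compact.
\item $H$ is regular and there is a homomorphism $r:G\to H$ with $r\phi=\id_H$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $\E=[\CC_1\E]=[\K(\HC)_1\E]$.

(2) Here $C^r_0(\hat H)$ is a direct sum of matrix algebras, so $\phi$ is proper. Moreover $C^r_0(\hat H)\subset\K(\LC)$, and hence
\[
\E\subset[V\HC_1\LC_1^*\pi(C^r_0(G))]=[V(\K(\LC,\HC)\otimes C^r_0(G))]=\K(\LC,\HC)\otimes C^r_0(G).
\]

(3) Put $u=V^r$. By \eqref{eq:bichar}, $(\id\otimes\Delta_\phi)(u)=u_{12}V^H_{13}$, that is, $u_{12}^*V^\phi_{23}u_{12}=V^H_{13}V^\phi_{23}$. So $\I\neq0$ by \eqref{eq:fell}, and $\phi$ is proper. The elements of $\Y:=u^*\LC_1$ satisfy \eqref{eq:column}, and $[\Y^*\Y]=\C$.

The restriction of $\beta_0$ along $r$ is a continuous $G$-coaction, implemented by $1\oplus u_{21}^*$. Hence $[\LC_1^*u_{10}\HC_0]=\K(\LC,\HC)$. As $\Delta(u)=u_{10}u_{12}$, it follows that $[\Delta(\Y^*)\HC_0]=\HC\otimes\Y^*$. Therefore the subspace $[\X_0\Y^*]$ of $\WInd_\phi\K(\LC)$ equals $[\HC_0^*\Delta(\X_0\Y^*)\HC_0]$. By (iii), it consists of multipliers of $Q=\Ind_\phi\K(\LC)$. Thus $\X=[Q\X_0\Y^*\Y]\subset[Q\Y]$, and
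\[
\E=[\Delta(\X^*)\HC_0]\subset[\Delta(\Y^*)(\HC\otimes Q)]=\HC\otimes[\Y^*Q].\qedhere
\]
\end{proof}

Cases (1) and (2) recover the existence statements of \cite[Theorems~4.3 and~4.7]{Kit}. Case (3) allows $G$ to be non-regular and $H$ to be non-compact at the same time. It applies, for example, to the classical subgroup of the quantum $az+b$ group, whose homogeneous space was studied in~\cite{Sol}.

\begin{rem}
For $\phi=\id_G$ we have $V\pi(a)V^*=U_GaU_G^*\otimes1$, so $\E=[C^r_0(\hat G)S]_1V$. By \cite[Proposition~2.6]{BSV}, $\id_G$ is therefore regular exactly when $G$ is. Induction along $\id_G$ always exists, so the converse in Theorem~\ref{thm:regular} does need an assumption on $H$.
\end{rem}

\section{Necessity of properness}\label{sec:nec}

We no longer assume that $\phi$ is proper.

\begin{thm}\label{thm:main}
Let $\phi:H\to G$ be a homomorphism of locally compact quantum groups with $H$ regular. Then the following are equivalent.
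\begin{enumerate}
\item[(a)] $\Ind_\phi B$ exists for every $H$-C*-algebra $B$.
\item[(b)] $\phi$ is proper and regular.
\end{enumerate}
If $G$ is also regular, then \textup{(a)} holds if and only if $\phi$ is proper.
\end{thm}

By Theorem~\ref{thm:regular} and Proposition~\ref{prop:cases}, it remains to show that (a) implies properness. We first construct an $H$-C*-algebra $\Pi$ for which $\WInd_\phi\Pi^+$ is very small whenever $\phi$ is not proper. Then we use $\Pi$ to glue infinitely many intervals at a point, which destroys local compactness.

\subsection{A field of free Poisson algebras}

Let $h$ be the left Haar weight of $H$, with GNS map $\Lambda$. Put
\[
\mathcal D=\{f\in C^r_0(H)\mid h(f^*f)+h(ff^*)<\infty\}.
\]
For $\omega\in L^\infty(H)_*$ and $f\in\mathcal D$, the element $\omega*f=(\omega\otimes\id)\Delta_H(f)$ lies in $\mathcal D$, and $\Lambda(\omega*f)=(\omega\otimes\id)(W^{H*})\Lambda(f)$.

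Let $\mathsf F=\C\Omega\oplus\bigoplus_{n\geq1}\LC^{\otimes n}$ be the full Fock space, with left creation operators $\ell(\zeta)$. Let $\mu(f)$ act by $f$ on the first tensor factor and annihilate $\Omega$. For $f\in\mathcal D$ and $s\in[0,1]$, put
\[
T_s(f)=\mu(f)+s\,\ell(\Lambda(f))+s\,\ell(\Lambda(f^*))^*.
\]
Up to scalar terms, these are the free Poisson operators for the weight $s^2h$; see \cite{Yang}. The following fact about them is known, and we include the proof.

\begin{lem}\label{lem:separating}
For $s>0$, the vector $\Omega$ is separating for the von Neumann algebra generated by $T_s(\mathcal D)$.
\end{lem}

\begin{proof}
Let $\eta$ belong to the right Hilbert algebra of $h$, whose involution is $\flat$. Put $T'(\eta)=\mu'(\eta)+s\,\ell'(\eta)+s\,\ell'(\eta^\flat)^*$. Here $\ell'$ is right creation, and $\mu'(\eta)$ multiplies the last tensor factor by $\eta$ on the right and annihilates $\Omega$. On $\LC^{\otimes n}$ with $n\geq2$, the operators $T_s(f)$ and $T'(\eta)$ act on different factors, so they commute there. Let $\xi=\Lambda(f)$, $\xi^\sharp=\Lambda(f^*)$ and $\zeta\in\LC$. Expanding the products, with inner products linear in the second variable, gives
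\[
[T_s(f),T'(\eta)]\Omega=s^2\bigl(\langle\xi^\sharp,\eta\rangle-\langle\eta^\flat,\xi\rangle\bigr)\Omega,\qquad
[T_s(f),T'(\eta)]\zeta=s\bigl(\langle\xi^\sharp,\zeta\eta\rangle-\langle\eta^\flat,\xi\zeta\rangle\bigr)\Omega.
\]
The first expression vanishes because $\sharp$ and $\flat$ are mutually adjoint. The second vanishes because both terms equal $\langle\xi^\sharp\eta^\flat,\zeta\rangle$. Finally, $T'(\eta_n)\cdots T'(\eta_1)\Omega$ is $s^n\eta_1\otimes\dots\otimes\eta_n$ plus terms of lower degree. So $\Omega$ is cyclic for the commutant.
\end{proof}

Consider the corepresentation $R=1\oplus\bigoplus_{n\geq1}W^H_{0n}\cdots W^H_{01}$ of $H$ on $\mathsf F$, and the coaction $\alpha=\Ad R^*(1\otimes-)$ on $\B(\mathsf F)$. We have $\alpha(\ell(\zeta))=W^{H*}_{01}(1\otimes\ell(\zeta))$ and $\alpha(\mu(f))=(\id\otimes\mu)\Delta_H(f)$. Therefore
\[
(\omega\otimes\id)\alpha(T_s(f))=T_s(\omega*f).
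\]
Let $\Pi\subset C([0,1],\B(\mathsf F))$ be the C*-algebra generated by the functions $s\mapsto T_s(\omega*f)$. Their closed span is self-adjoint. It is also the closed span of the slices of its image under $\alpha$, because convolution products span a dense subspace of $L^\infty(H)_*$. Since $H$ is regular, Lemma~\ref{lem:tight}(3) shows that $\Pi$ is an $H$-C*-algebra, with $\alpha$ applied pointwise.

Put $\Pi^+=\Pi+\C1$. Evaluation at $s=0$ gives two representations of $\Pi^+$,
\[
\chi(z)=\langle\Omega,z(0)\Omega\rangle,\qquad \rho(z)=z(0)|_\LC .
\]
The character $\chi$ vanishes on $\Pi$, while $\rho(\Pi)=C^r_0(H)$ acts non-degenerately on $\LC$.

\begin{lem}\label{lem:scalar}
If $\phi$ is not proper, then $(\id\otimes\rho)(y)=(\id\otimes\chi)(y)\otimes1$ for every $y\in\WInd_\phi\Pi^+$.
\end{lem}

\begin{proof}
Let $y(s)\in\B(\HC\otimes\mathsf F)$ be the value of $y$ at $s$. By \eqref{eq:equivariant}, $y(s)_{12}$ commutes with the corepresentation $R_{02}V^\phi_{10}$. On $\HC\otimes\Omega$ this corepresentation is $V^\phi_{10}$. On $\HC\otimes\LC^{\otimes n}$ with $n\geq1$, it is equivalent to a multiple of $V^H_{10}$ by \eqref{eq:fell}. As $\I=0$ by Lemma~\ref{lem:proper}, $y(s)$ preserves $\HC\otimes\Omega$.

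Hence each slice $z=\eta_1^*y\xi_1\in\Pi^+$ satisfies $z(s)\Omega\in\C\Omega$. By Lemma~\ref{lem:separating}, $z(s)$ is a scalar for $s>0$. By norm continuity, $z(0)$ is a scalar too. Thus $\rho(z)=\chi(z)1$.
\end{proof}

\subsection{An algebra that cannot be induced}

Let $L=\N\times[-1,1]$. We regard $C_0((0,1])$ as an algebra of functions of $(n,t)\in L$ which are independent of $n$ and vanish for $t\leq0$. Put
\[
B_1=\Pi\otimes C_0(L)+1\otimes C_0((0,1])\subset\Pi^+\otimes C_b(L).
\]
This is the sum of an ideal and a C*-subalgebra, and it is an $H$-C*-algebra under $\alpha\otimes\id$. It depends only on $H$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\phi$ is not proper and that $C=\Ind_\phi B_1$ exists. Let $\mathrm{ev}_{n,t}:B_1\to\Pi^+$ be the evaluation at $(n,t)$. The representation $\rho\,\mathrm{ev}_{n,t}$ is already non-degenerate on the ideal $\Pi\otimes C_0(L)$. So for $c\in C$, the operator
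\[
c_{n,t}:=(\id\otimes\rho\,\mathrm{ev}_{n,t})(c)\in\B(\HC\otimes\LC)
\]
is defined and strongly continuous in $t$.

For $t>0$, the map $\mathrm{ev}_{n,t}$ is surjective and equivariant, so $(\id\otimes\mathrm{ev}_{n,t})(c)\in\WInd_\phi\Pi^+$. Lemma~\ref{lem:scalar} gives $c_{n,t}=(\id\otimes\chi\,\mathrm{ev}_{n,t})(c)\otimes1$. The character $\chi\,\mathrm{ev}_{n,t}$ does not depend on $n$. Letting $t\to0$, we see that $c_{n,0}$ does not depend on $n$.

Let $g_{n,k}\in C_0(L)$ equal $\min(1,k|t|)$ on $\{n\}\times[-1,0]$ and vanish elsewhere. It annihilates $C_0((0,1])$, so it is an invariant multiplier of $B_1$, and $1\otimes g_{n,k}\in\WInd_\phi B_1$. For any sequence $(k_n)$ in $\N$, we have $g_{n,k_n}\to0$ strictly as $n\to\infty$. Since $\Delta(1\otimes g_{n,k})=1\otimes1\otimes g_{n,k}$, condition (iii) gives $\sup_k\|(1\otimes g_{n,k})c\|\to0$. Consequently,
\[
\|c_{n,0}\|\leq\sup_{t<0}\|c_{n,t}\|\leq\sup_k\|(1\otimes g_{n,k})c\|\longrightarrow0\qquad(n\to\infty).
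\]
Hence $c_{n,0}=0$ for all $n$ and all $c\in C$. This contradicts (i).
\end{proof}

\section{Base change}\label{sec:bc}

We recall the setting of \cite[Condition~5.1]{Kit}. Let $E,F,G,H$ be regular, and consider homomorphisms $\theta:F\to E$, $\jmath:F\to H$, $\imath:E\to G$ and $\phi:H\to G$ with $\phi\jmath=\imath\theta$. Let $\lambda_G:C^u_0(G)\to C^r_0(G)$ be the reducing map. We assume that there is a $*$-isomorphism
\begin{equation}\label{eq:delta}
\delta:C^r_0(G)\to\Ind_\theta\jmath^*C^r_0(H)\quad\text{with}\quad\delta\lambda_G=(\lambda_E\imath^u\otimes\lambda_H\phi^u)\Delta^u_G .
\end{equation}
Suppose that $\phi$ and $\theta$ are proper. For an $H$-C*-algebra $(B,\beta)$, the formula $\kappa_B=(\id\otimes\beta)^{-1}(\delta\otimes\id)$ defines an injective non-degenerate $E$-equivariant $*$-homomorphism $\imath^*\Ind_\phi B\to\M(\Ind_\theta\jmath^*B)$ \cite[Lemma~5.2]{Kit}. By \cite[Theorem~5.3]{Kit}, $\kappa_B$ is an isomorphism onto $\Ind_\theta\jmath^*B$ for all $B$, provided that this holds for $B=\C$.

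\begin{thm}\label{thm:basechange}
Assume \eqref{eq:delta}, and let $\phi$ and $\theta$ be proper. Then $\kappa_B:\imath^*\Ind_\phi B\to\Ind_\theta\jmath^*B$ is an $E$-equivariant $*$-isomorphism for every $H$-C*-algebra $B$.
\end{thm}

\begin{proof}
It suffices to treat $B=\C$, which is a corner of $B_0$. Put
\[
D_1=(\delta\otimes\id)\Ind_\phi B_0,\qquad D_2=(\id\otimes\beta_0)\Ind_\theta\jmath^*B_0.
\]
Then $D_1$ is a non-degenerate subalgebra of $\M(D_2)$. The projections $e$ and $e^\perp$, placed in the last leg, are multipliers of both algebras. By \eqref{eq:CB}, compression by them commutes with induction. So we have to show that $eD_1e=eD_2e$.

We first compare the other corners. Apply \eqref{eq:linear} to $\K(\LC)=[j(C^r_0(H))C^r_0(\hat H)]$, once for $\phi$ and once for $\theta$. Using \eqref{eq:delta} in the second case, we obtain
\begin{align*}
e^\perp D_1e^\perp&=\bigl[(\id\otimes\id\otimes j)\bigl((\delta\otimes\id)\Delta_\phi(C^r_0(G))\bigr)\,C^r_0(\hat H)_3\bigr],\\
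e^\perp D_2e^\perp&=\bigl[(\id\otimes\id\otimes j)\bigl((\id\otimes\Delta_H)\delta(C^r_0(G))\bigr)\,C^r_0(\hat H)_3\bigr].
\end{align*}
Coassociativity of $\Delta^u_G$ gives $(\delta\otimes\id)\Delta_\phi=(\id\otimes\Delta_H)\delta$. Hence $e^\perp D_1e^\perp=e^\perp D_2e^\perp$.

Put $\Y=e^\perp D_1e$. Since $\Ind_\phi\C=[\X^*\X]$, Lemma~\ref{lem:linking} shows that $eD_1e=[\Y^*\Y]$. This algebra is non-degenerate in $\M(eD_2e)$, and therefore
\[
eD_2e=[\Y^*\Y D_2\Y^*\Y]\subset[\Y^*D_2\Y]\subset eD_2e.
\]
Finally, $[\Y^*D_2\Y]=[\Y^*D_1\Y]=eD_1e$, because the $e^\perp$-corners of $D_1$ and $D_2$ agree.
\end{proof}

\begin{rem}
In \cite[Remark~5.7]{Kit}, the case $B=\C$ is deduced when $\Ind_\phi\C$ coincides with the fixed point algebra $C^r_0(G)^H$. Whether this always happens is left open in \cite[Section~3.2]{Kit}. It does not. Let $G$ be the dual of $\R\rtimes\R_{>0}$, and let $H$ be the dual of the quotient group $\R_{>0}$. Then $C^r_0(G)=C_0(\R)\rtimes\R_{>0}$ and $\Ind_\phi\C=C_0(\R)$. The function $1_{[1,2]}$ is a multiplier of the ideal $C_0(\R_{>0})\rtimes\R_{>0}\cong\K(L^2(\R_{>0}))$, and it is compactly supported in $\R_{>0}$. So it is an $H$-invariant multiplier of $C^r_0(G)$ which is not a multiplier of $\Ind_\phi\C$.
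\end{rem}

\section{Example: a quotient with no C*-algebra}\label{sec:eg}

The stabilizers of $0$ and $1$ in the affine group of $\R$ form a matched pair. Let $G$ be their bicrossed product, an example due to Baaj--Skandalis \cite[Section~5.3]{VV}. The product of the two subgroups is open but is not the whole group, so $G$ is semi-regular and not regular \cite[Section~3]{BSV}.

We identify the stabilizer of $0$ with $\R^\times$. We identify the stabilizer of $1$ with $\R\setminus\{1\}$, by recording the image of $0$. Then $L^\infty(G)=L^\infty(\R)\rtimes\R^\times$ is generated by the functions $f\in L^\infty(\R)$ and unitaries $\lambda_g$ with $\lambda_g^*f\lambda_g=f(g\,\cdot)$. After replacing $G$ by its opposite if necessary, the comultiplication is
\[
\Delta(f)(x,y)=f(x+y-xy),\qquad \Delta(\lambda_g)=(1\otimes\lambda_g)\Gamma_g,
\]
where $\Gamma_g\in L^\infty(G)\mathbin{\bar\otimes}L^\infty(\R)$ is the function $y\mapsto\lambda_{g(1-y)/(1-gy)}$.

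Consider the action of $\R$ given by $\vartheta_t(f)=f$ and $\vartheta_t(\lambda_g)=|g|^{it}\lambda_g$. It satisfies $\Delta\vartheta_t=(\id\otimes\vartheta_t)\Delta$, so it is the coaction $\Delta_\phi$ of a homomorphism $\phi:\R\to G$ \cite{MRW,KKS}. The one-parameter group $V^\phi$ and the unitaries $\lambda_g$ with $g>0$ satisfy the Weyl relations. By the Stone--von Neumann theorem, $V^\phi$ is a multiple of the regular representation. Thus $\phi$ gives a closed quantum subgroup, and in particular it is proper. It has index two in the subgroup $\hat{\R^\times}$, whose homogeneous space does exist \cite[Section~7.1]{KS}.

\begin{thm}\label{thm:example}
For this closed subgroup $\R$ of the semi-regular quantum group $G$, the induced coaction $C^r_0(G/\R)=\Ind_\phi\C$ does not exist.
\end{thm}

\begin{proof}
Put $u=\lambda_{-1}$ and $N=L^\infty(\R)+uL^\infty(\R)$. Then $L^\infty(G)=N\rtimes\R_{>0}$ and $\vartheta$ is the dual action, so $\WInd_\phi\C=N$. Write $f_{(y)}(x)=f(x+y-xy)$. For $f,f'\in L^\infty(\R)$ and $\omega\in L^\infty(G)_*$, we have $(\omega\otimes\id)\Delta(f+uf')=d+ud'$, where
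\[
d(y)=\omega(f_{(y)}),\qquad d'(y)=\omega\bigl(\lambda_{(y-1)/(y+1)}f'_{(y)}\bigr).
\]
As $y\to-1$, the functions $f_{(y)}$ and $f'_{(y)}$ converge $\sigma$-strongly, while $\lambda_{(y-1)/(y+1)}\to0$ $\sigma$-weakly. Hence $d(y)\to\omega(f_{(-1)})$ and $d'(y)\to0$.

Let $D$ be the closed span of all these slices, and let $p_n$ be the characteristic function of $[-1-\frac1n,-1+\frac1n]$. It follows that there is a bounded functional $\tau$ on $D$ such that
\begin{equation}\label{eq:tau}
\|cp_n-\tau(c)p_n\|\to0\quad(c\in D),\qquad \tau\bigl((\omega\otimes\id)\Delta(f+uf')\bigr)=\omega(f_{(-1)}).
\end{equation}

Suppose that $C=\Ind_\phi\C$ exists. Then $C\subset D$ by (ii). Take $c\in C$ and a unit vector $\xi\in\HC$, and put $Y=\Delta(u)(\xi\otimes c)$. By (iii), $Y\in\HC\otimes C$. The projection $p_n'=up_nu$ is supported near $1$, so $p_n'p_n=0$ for $n\geq2$. Approximating $Y$ by sums of elementary tensors and using \eqref{eq:tau}, we get $\|(1\otimes p_n')Yp_n\|\to0$. On the other hand, $(1\otimes p_n')\Delta(u)=\Delta(u)(1\otimes p_n)$, so
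\[
\|(1\otimes p_n')Yp_n\|=\|p_ncp_n\|\longrightarrow|\tau(c)|.
\]
Thus $\tau$ vanishes on $C$.

Now write $c^*c=f+uf'$. By (ii), the slices $(\omega\otimes\id)\Delta(c^*c)$ lie in $C$. So \eqref{eq:tau} gives $\omega(f_{(-1)})=0$ for all $\omega$. As $f_{(-1)}(x)=f(2x-1)$, we get $f=0$. The conditional expectation $f+uf'\mapsto f$ is faithful, so $c=0$. Hence $C=0$, which contradicts (i).
\end{proof}

By Lemma~\ref{lem:linking}, $\Ind_\phi\K(L^2(\R))$ does exist in this example. So the existence of an induced coaction is not invariant under equivariant Morita equivalence.

\end{document}
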